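\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newcommand{\T}{\mathbf{T}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
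\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\title{Lifting non-proper intersections in tropical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if $X_1,\dots,X_m$ are closed subschemes of a subvariety $Y$ of a smooth toric variety over a non-Archimedean field, and if $\Trop(Y)$ is locally matroidal along a connected component $C$ of $\bigcap_i\Trop(X_i)$, then over $C$ the refined intersection product of the $X_i$ in $Y$ tropicalizes to the tropical intersection product, up to a rational equivalence supported on $C$. The $X_i$ may have any codimensions, may meet in excess dimension, and may meet the toric boundary in any way. When $Y$ is the whole toric variety, taking degrees recovers the lifting theorem of Osserman and Rabinoff. For a general smooth $Y$ no tropical formula exists, and for sch\"on varieties we give an exact criterion. The proof rests on a moving lemma for the diagonal which needs no group action on $Y$.
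\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ with a possibly trivial non-Archimedean valuation, and assume that $K$ is complete or algebraically closed. Let $\T$ be a split torus over $K$ with cocharacter lattice $N$. A pure-dimensional closed subscheme $X\subseteq\T$ has a \emph{tropicalization} $\Trop(X)$, which is a balanced weighted polyhedral complex in $N_\R$. The aim of a tropical lifting theorem is to compute as much as possible of an intersection product $X_1\cdots X_m$ from the complexes $\Trop(X_i)$.

Osserman and Payne \cite{OP} showed that $\Trop(X_1\cdots X_m)$ is the stable intersection of the $\Trop(X_i)$ wherever these meet in the expected dimension. Osserman and Rabinoff \cite[Theorems~6.4 and~6.10]{OR} treated a connected component $C$ of $\bigcap_i\Trop(X_i)$ of any dimension. They assume that the codimensions of the $X_i$ add up to $\dim\T$. They choose a unimodular \emph{compactifying fan} $\Delta$ for $C$, meaning that the recession cones of the cells of $C$ are unions of cones of $\Delta$, and they take closures in the toric variety $X(\Delta)$ and in its tropicalization $N_\R(\Delta)$. Provided that only finitely many points of $\bigcap_i\overline X_i$ lie over $\overline C$, they prove
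\begin{equation}\tag{$*$}\label{eq:OR}
\sum_{\trop(\xi)\in\overline C} i\big(\xi,\,\overline X_1\cdots\overline X_m\big)
=\sum_{v\in C} i\big(v,\,\Trop(X_1)\cdots\Trop(X_m)\big).
\end{equation}
He \cite{He} removed the assumptions of finiteness and complementary codimension. For suitably chosen fans, he obtains an equality in the Chow group of the whole space $N_\R(\Delta)$. For two plane curves Morrison \cite{Mor} found a finer relation: the two zero-cycles whose degrees appear in \eqref{eq:OR} differ by the divisor of a piecewise linear function \emph{supported on the tropical intersection}.

In many applications the $X_i$ lie in a subvariety $Y\subseteq\T$, and the product must be taken in $Y$. Here much less is known. The theorems of \cite{OP} and \cite{He} require the tropical intersection to stay in the interior of a facet of $\Trop(Y)$ of weight one. Yet Shaw \cite{Sha13} and Fran\c{c}ois and Rau \cite{FR} have constructed a tropical intersection product at all \emph{smooth} points of $\Trop(Y)$, that is, wherever $\Trop(Y)$ looks like the Bergman fan of a matroid. For curves with constant coefficients in a plane, Brugall\'e and Shaw \cite{BS} identified it with the algebraic product, building on \cite{Kat}. The method of \cite{OR} and \cite{He} does not reach this setting, because it moves the $X_i$ by torus translations and these do not preserve $Y$.

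The following example shows what to expect. Let $Y$ be the plane $1+x+y+z=0$, and let $X,X'\subset Y$ be the lines $x+y=0$ and $x+y+p-qx=0$, where $\val(p)=a>0$ and $\val(q)=b>0$. Put $e=(1,1,0)$. The tropical lines meet along the segment from $-be$ to $ae$, which passes through the vertex of $\Trop(Y)$. Their product in $\Trop(Y)$ is
\[ [ae]+[-be]-[0]. \]
The negative coefficient rules out any description as a limit of actual intersections. On the other hand $X\cap X'$ is one point, with tropicalization $(a-b)e$. The two cycles have the same degree, and they also have the same sum in $N_\R$.

To state the general result, let $\Delta$ be any unimodular fan, and from now on take tropicalizations in $N_\R(\Delta)$. Let $Y\subseteq X(\Delta)$ be a geometrically integral closed subvariety meeting $\T$. Let $X_1,\dots,X_m\subseteq Y$ be pure-dimensional closed subschemes, and put $k=\dim Y-\sum_i\codim_YX_i$. A connected component $C$ of $\bigcap_i\Trop(X_i)$ cuts out an open and closed part $Z_C$ of $\bigcap_iX_i$. We write $A_k(C)$ for the group of tropical $k$-cycles on $C$, modulo divisors of piecewise linear functions supported over $C$ (Definition~\ref{def:chow}).

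\begin{thm*}
Suppose that $\Trop(Y)$ is smooth at every point of $C$. Then $Y$ is smooth along $Z_C$, and the refined intersection product $(X_1\cdots X_m)_C\in A_k(Z_C)$ satisfies
\[
\Trop\big((X_1\cdots X_m)_C\big)=\big(\Trop(X_1)\cdots\Trop(X_m)\big)_C\quad\text{in }A_k(C).
\]
\end{thm*}

This is Theorem~\ref{thm:main}. Nothing is assumed about the $X_i$, their intersection, or their position relative to $\Delta$. In $N_\R$ the right side is the product of Shaw and Fran\c{c}ois--Rau. When the $X_i$ meet the toric boundary improperly there are further terms at infinity. Such terms are known for surfaces \cite{Sha15}, but they do not seem to have been defined in general (see the discussion in \cite{Cor}). We give a polyhedral rule for them in Definition~\ref{def:product}. Even for $Y=X(\Delta)$ the theorem goes beyond \cite{OR} and \cite{He}, since the fan is arbitrary and the equivalence takes place on $C$. In the setting of \eqref{eq:OR} it has the following numerical consequence.

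\begin{cor*}
Let $X_1,\dots,X_m\subseteq Y\subseteq\T$ with $k=0$. Let $C\subseteq N_\R$ be a connected component of $\bigcap_i\Trop(X_i)$ along which $\Trop(Y)$ is smooth, and let $\Delta$ be a unimodular compactifying fan for $C$. Then
\[
\deg\big(\overline X_1\cdots\overline X_m\big)_{\overline C}=\sum_{v\in C}i\big(v,\,\Trop(X_1)\cdots\Trop(X_m);\,\Trop(Y)\big).
\]
If $C$ is bounded, then the tropicalized intersection points over $C$ and the tropical product on $C$ also have the same weighted sum in $N_\R$.
\end{cor*}

The theorem of Osserman and Payne extends in the same way, from facets of weight one to all smooth points (Corollary~\ref{cor:proper}).

One would like to assume only that $Y$ is smooth, but this is impossible. In \S\ref{ex:elliptic} we give a smooth surface, with all tropical weights equal to one, on which the tropicalizations of two curves do not determine their intersection number. What survives is a formula in terms of initial degenerations, valid whenever $Y$ is \emph{sch\"on}, i.e.\ whenever these are all smooth. It leads to an exact criterion (Theorem~\ref{thm:criterion}). Intersection numbers on a sch\"on $Y$ and on its compactified initial degenerations are determined by tropicalizations if and only if, on each of the latter, toric classes span the group of rational cycles modulo numerical equivalence.

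Here is the idea of the proof of the main theorem. The substitution $x_j=t_jx_1$ turns $X_1\cdots X_m$ into the intersection of a single cycle with the locus $t=1$. This is the logarithmic diagonal of Kato and Saito \cite{KaSa}, and the terms at infinity arise in this step. We then blow up $t=1$. The excess intersection formula expresses the product as $E\cdot Z$, where $E$ is the exceptional divisor and $Z$ is a $(k+1)$-cycle, in general not effective. The cycle $Z$ is cut out by linear forms with generic coefficients, a device familiar from the St\"uckrad--Vogel algorithm \cite{vG}.

Now $E$ is linearly equivalent to a difference $H_1-H_0$ of base point free divisors. This equivalence is spread over all of $Z$. The key point is that its tropicalization, once a constant family is subtracted, lives over $\bigcap_i\Trop(X_i)$. Morrison's comparison of a plane curve with a generic curve having the same tropicalization is the prototype of this step. Finally, the tropicalization of $(H_1-H_0)\cdot Z$ can be computed at each point from initial degenerations. At a smooth point this is a calculation on a compactified complement of hyperplanes.

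\medskip
\noindent\textbf{Outline of the paper.} Section~\ref{sec:prelim} fixes notation and collects facts about specialization of cycles. In section~\ref{sec:boundary} we tropicalize intersections with the toric boundary, define $A_k(C)$, and compute the pullback under the substitution above. In section~\ref{sec:smooth} we draw the algebraic consequences of tropical smoothness and define the tropical product. Section~\ref{sec:moving} contains the moving lemma, Proposition~\ref{prop:moving}, which is the heart of the paper. The lifting theorems and the criterion are deduced in section~\ref{sec:main}, and section~\ref{sec:examples} gives three examples.

\section{Specializations and tropicalizations}\label{sec:prelim}

We use the intersection theory of \cite{Ful}. Subvarieties are closed and integral, and $\PP(\cdot)$ is the projective bundle of lines. A pure-dimensional closed subscheme enters an intersection product only through its fundamental cycle, so we allow the $X_i$ to be arbitrary effective cycles.

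\subsection{Valued fields}
Tropicalizations, refined products and degrees are compatible with extensions of valued fields, and the groups $A_k(C)$ will not depend on $K$. We therefore assume from now on that $K$ is complete and algebraically closed with value group $\R$. We enlarge it to another such field whenever convenient. Let $R$ be the valuation ring, $\mathfrak m$ its maximal ideal, and $\kappa$ the residue field. The field $\kappa$ carries the trivial valuation, and tropical notions over $\kappa$ are defined after base change to $\kappa((t^\R))$.

\subsection{Specialization of cycles}
A flat $R$-scheme of finite type is finitely presented. If its generic fiber has pure dimension $e$, then so does its special fiber, unless it is empty. Let $\cP$ be an $R$-scheme of finite type. For a subvariety $Z\subseteq\cP_K$ with closure $\cZ$ in $\cP$, put $\spe[Z]=[\cZ_\kappa]$, and extend $\spe$ linearly to cycles. The next two lemmas are standard over discrete valuation rings. The first is also part of Gubler's theory \cite{Gub98}, and the second is a form of Hironaka's lemma. We include proofs because $R$ is not noetherian.

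\begin{lem}\label{lem:sp}
\begin{enumerate}
\item Let $f:\cZ\to\cP$ be proper, where $\cZ$ is flat over $R$ with pure-dimensional generic fiber. Then $f_*[\cZ_\kappa]=\spe(f_*[\cZ_K])$. In particular $\spe$ commutes with proper pushforward.
\item Let $Z\subseteq\cP_K$ be a subvariety with closure $\cZ$. Let $H$ be an effective Cartier divisor on $\cP$ not containing $Z$, whose local equations are nonzerodivisors on $\cZ_\kappa$. Then $\spe(H\cdot Z)=H_\kappa\cdot\spe[Z]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $e=\dim\cZ_K$, and let $\eta\in\cP_\kappa$ have residue field of transcendence degree $e$ over $\kappa$. Lift a transcendence basis to $y=(y_1,\dots,y_e)$ in $\cO_{\cP,\eta}$. The henselization $\cO^h_{\cP,\eta}$ becomes an algebra over the henselization $O$ of the Gauss valuation ring of $K(y)$. The points of $\cZ$ over $\eta$ are generic points of $\cZ_\kappa$, so $\cZ\times_\cP\Spec\cO^h_{\cP,\eta}$ is finite over $O$. It is flat over $O$, because every nonzero element of $O$ is a unit times an element of $R$.

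Computed on the special fiber, its degree is $[\kappa(\eta):\kappa(y)]$ times the coefficient of $\eta$ in $f_*[\cZ_\kappa]$. Computed on the generic fiber, the degree is an additive function of the coherent sheaf $f_*\cO_{\cZ_K}$, and this function vanishes on sheaves with support of dimension less than $e$. So $f_*[\cZ_\kappa]$ is the value at $f_*[\cZ_K]$ of a homomorphism which does not depend on $(\cZ,f)$. Taking for $\cZ$ the closure of a subvariety shows that this homomorphism is $\spe$.

(2) The scheme $\cZ\cap H$ is flat over $R$ by \cite[11.3.7]{EGA}. Apply (1) to it, and use \cite[Lemma~1.7.2]{Ful} on the special fiber.
\end{proof}

\begin{lem}\label{lem:hironaka}
Let $R'$ be a rank one valuation ring with algebraically closed residue field, and let $\cY$ be an integral flat $R'$-scheme of finite type. Let $y$ be a closed point of the special fiber $\cY_0$. If $\cY_0$ is generically reduced near $y$ and $(\cY_0)_{\mathrm{red}}$ is smooth at $y$, then $\cY$ is smooth over $R'$ at $y$.
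\end{lem}

\begin{proof}
Lift \'etale coordinates of $(\cY_0)_{\mathrm{red}}$ to a map $g$ from a neighborhood of $y$ to $\A^e_{R'}$. It is quasi-finite at $y$, hence dominant. Let $A$ and $A'$ be the henselizations of the local rings at $g(y)$ and $y$. Then $A$ is a normal domain, and $A'$ is a finite $A$-module. It is torsion-free because $\cY$ is integral. Let $\mathfrak p\subset A$ be the prime ideal of the special fiber. The hypotheses say that $A'\otimes_A\kappa(\mathfrak p)=\kappa(\mathfrak p)$, so $A'$ has rank one by Nakayama's lemma. Normality gives $A'=A$. Thus $\cY_0$ is smooth at $y$, and the lemma follows by flatness.
\end{proof}

\subsection{Tropicalization}
Let $M$ be the character lattice of $\T$, and let $\Delta$ be a unimodular fan in $N_\R$. Our signs are fixed by $\langle u,\trop(\xi)\rangle=\val x^u(\xi)$. For $\sigma\in\Delta$ we have the orbit $O(\sigma)$, its closure $V(\sigma)$, and the projection $\pi_\sigma$ from $N_\R$ to $N_\R/\sigma:=N_\R/\mathrm{span}(\sigma)$. The space $N_\R(\Delta)$ is the union of the strata $N_\R/\sigma$, with the topology of \cite{Pay}.

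A \emph{tropical $e$-cycle} in $N_\R$ is a finite, balanced, integer-weighted polyhedral complex of pure dimension $e$ with rational slopes, up to refinement. A tropical cycle in $N_\R(\Delta)$ is a formal sum of tropical cycles in the strata. Its support is the closure of the union of its facets of nonzero weight. A subvariety of $X(\Delta)$ with generic point in $O(\sigma)$ defines a tropical cycle in $N_\R/\sigma$, and we extend $\Trop$ linearly to algebraic cycles. For a closed subscheme $X$ we also write $\Trop(X)$ for the set $\trop(X(K))$.

For $v\in N_\R$ fix $a\in\T(K)$ with $\trop(a)=v$. The \emph{initial degeneration} $\inn_vX$ is the special fiber of the closure of $a^{-1}(X\cap\T)$ in $\T_R$. More generally, let $G$ be an $R$-scheme of finite type and let $\alpha$ be a cycle on $X(\Delta)\times G_K$. We restrict $\alpha$ to $\T\times G_K$ and put $\inn_v\alpha=\spe(a^{-1}\alpha)$, the specialization being taken in $\T_R\times G$. By Lemma~\ref{lem:sp} the two notations are compatible. A closed subscheme of $\T$ is \emph{sch\"on} if all its initial degenerations are smooth. We will use the following known results.

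\begin{prop}\label{prop:known}
\begin{enumerate}
\item Tropicalization commutes with taking closures. If $X\subseteq X(\Delta)$ is connected then so is $\Trop(X)$, and if $\Trop(X)$ is compact then $X$ is proper.
\item For a cycle $\alpha$ on $\T$ we have $\Star_v\Trop(\alpha)=\Trop(\inn_v\alpha)$. For a closed subscheme $X$, every initial degeneration of $\inn_vX$ is a translate of an initial degeneration of $X$.
\item Tropicalization of cycles commutes with pushforward along homomorphisms of tori. Here a subvariety is sent to the closure of its image multiplied by the degree, or to zero if the dimension drops.
\item Work over $\kappa$, and let $\Sigma$ be a complete unimodular fan. The Chow ring of $X(\Sigma)$ is the ring of Minkowski weights on $\Sigma$ under stable intersection. The closure of a subvariety $X\subseteq\T$ meets all orbits properly if and only if $\Trop(X)$ is a union of cones of $\Sigma$. In that case the Minkowski weight of $[\overline X]$ is $\Trop(X)$.
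\item In the situation of \textup{(4)}, let $X$ be sch\"on and let $\Trop(X)$ be a union of cones. Then $\overline X$ is smooth and transverse to the orbits, and $\inn_wX\cong(\overline X\cap O(\sigma))\times\G_m^{\dim\sigma}$ for $w\in\relint(\sigma)$.
\end{enumerate}
\end{prop}

For (1) see \cite[Lemma~3.1.1]{OP}, and recall that $\trop$ is continuous and proper on the analytification \cite{Pay}. For (2) and (3) see \cite[\S\S10, 13]{Gub13} and \cite{ST}. For (4) see \cite{FS}, \cite[\S14]{Gub13} and \cite[Lemma~2.3]{KP}. For (5) see \cite[\S3]{HK}, \cite[Theorem~1.5]{LQ} and \cite[Lemma~2.7]{Hac}. The \emph{Minkowski weight} of a class on a closed subscheme of $X(\Sigma)$ will mean that of its pushforward.

\subsection{Generic divisors}\label{par:generic}
Let $G$ be a smooth projective $R$-scheme, and let $h$ be a line bundle on $G$ generated by sections $s_i$. A \emph{generic divisor} in $h$ is the zero locus $H$ of $\sum a_is_i$, where the $a_i$ lie in the valuation ring of an extension of $K$ and have algebraically independent residues over $\kappa$. Then $H$ contains no subvariety defined over $K$, and its reduction contains none defined over $\kappa$.

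So for a cycle $\alpha$ on $X(\Delta)\times G$ defined over $K$, the product $H\cdot\alpha$ is a well-defined cycle. If all components of $\alpha$ meet $\T\times G$, then so do those of $H\cdot\alpha$. In other words, cutting by $H$ commutes with closure in any toric variety. For a homogeneous polynomial $\theta$ in such line bundles we define $\theta\cdot\alpha$ monomial by monomial, enlarging $K$ at each cut. Lemma~\ref{lem:sp}(2) gives
\begin{equation}\label{eq:generic}
\inn_v(\theta\cdot\alpha)=\theta\cdot\inn_v\alpha\qquad\text{for all }v\in N_\R.
\end{equation}
On the right we cut by the reductions of the chosen divisors, which are generic over $\kappa$.

\section{Boundary terms and rational equivalence}\label{sec:boundary}

This section is about cycles on toric varieties; the variety $Y$ plays no role yet.

\subsection{Boundary operators}
Let $\mu:|\Delta|\cap N\to\Z$ satisfy $\mu(aw)=a\mu(w)$ for integers $a\ge0$. Let $V\subseteq X(\Delta)$ be a subvariety of dimension $e$ meeting $\T$, with normalization $\nu:V^\nu\to V$. A prime divisor $\Gamma$ of $V^\nu$ defines $w_\Gamma\in|\Delta|\cap N$ by $\langle u,w_\Gamma\rangle=\ord_\Gamma(x^u)$. Put
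\[ \partial_\mu V=\sum_\Gamma\mu(w_\Gamma)\,\nu_*[\Gamma]. \]
If $\mu$ is linear on the cones of $\Delta$, this is the intersection of $V$ with an invariant divisor. For a tropical $e$-cycle $F$ in $N_\R$ with weights $m(Q)$, put
\begin{equation}\label{eq:partial}
\partial_\mu F=\sum_{(Q,w)}\mu(w)\,m(Q)\,[N_{\pi_\sigma Q}:\pi_\sigma N_Q]\;\pi_\sigma(Q).
\end{equation}
Here $Q$ is a facet with tangent lattice $N_Q$ and recession cone $\rec(Q)$, the vector $w\in\rec(Q)\cap|\Delta|$ is primitive, and $\sigma$ is the cone with $w\in\relint(\sigma)$. We keep only the pairs with $\dim\pi_\sigma(Q)=e-1$. For these, $Q$ and $\sigma$ determine $w$, so the sum is finite.

For fixed $w$, the facets with $w\in\rec(Q)$ project to a balanced complex in $N_\R/\R w$. The terms of \eqref{eq:partial} belonging to $w$ form $\mu(w)$ times its pushforward to $N_\R/\sigma$. Thus $\partial_\mu F$ is a tropical cycle in $N_\R(\Delta)$. The formula is the boundary part of Meyer's intersection with a Cartier divisor \cite{Mey}.

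\begin{prop}\label{prop:partial}
We have $\Trop(\partial_\mu V)=\partial_\mu\Trop(V)$.
\end{prop}

\begin{proof}
By linearity we may assume that $\mu(w)=1$ for one primitive vector $w$ and that $\mu$ vanishes off the ray through $w$.

Suppose first that $|\Delta|$ is this ray. Then $X(\Delta)=\A^1\times\T_1$ with coordinate $z$ on $\A^1$, and $\partial_\mu V$ is the divisor of $z$ on $V$. If $V$ is a hypersurface $f_0+zf_1+\dots=0$, then both sides are the tropical hypersurface of $f_0$. Indeed, over a bounded region the terms of $f_0$ dominate once $\val(z)$ is large.

In general, let $F'$ be the tropicalization of $V\cap\T$ for the trivial valuation on $K$. Choose a general homomorphism $q:\T_1\to\G_m^e$. Then $q$ is injective on the image in $N_\R/\R w$ of the tangent space of each cell of $\Trop(V)$ and of $F'$. It is also generically injective on the union of the supports of the two $(e-1)$-cycles to be compared. So it suffices to compare them after applying $q_*$.

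The map $1\times q:V\to\A^1\times\G_m^e$ is finite, by the valuative criterion. Indeed, a discrete valuation of $K(V)/K$ with a center on the target gives a point $(a,w_1)\in F'$ with $a\ge0$ and $q(w_1)=0$, and so $w_1=0$. Hence the algebraic operator $\partial_\mu$ commutes with $(1\times q)_*$, by the projection formula. So does the tropical one: for a facet $Q$ we have $w\in\rec(Q)$ if and only if $w\in\rec((1\times q)Q)$, and in that case the index of $(1\times q)N_Q$ in its saturation is unchanged on dividing by $\Z w$. By Proposition~\ref{prop:known}(3) we are reduced to the hypersurface case.

For arbitrary $\Delta$, let $w\in\relint(\sigma)$. The toric morphism $\A^1\times\T_1\to X(\Delta)$ restricts to the quotient map $\T_1\to O(\sigma)$ on $z=0$. View prime divisors on the two normalizations as valuations of $K(V)$. Those with $w_\Gamma\in\R_{>0}w$ for $\Delta$ are exactly those for the ray which are not contracted by $\T_1\to O(\sigma)$. So both sides for $\Delta$ are the pushforwards of the corresponding sides for the ray, and Proposition~\ref{prop:known}(3) applies again.
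\end{proof}

\begin{defn}\label{def:chow}
Let $S\subseteq N_\R(\Delta)$ be closed. Let $F$ be a tropical $(k+1)$-cycle in $(N_\R/\tau)\times\R$ for some $\tau\in\Delta$, and let $r$ denote the last coordinate. A \emph{family of $k$-cycles in $S$} is a union $F^+$ of connected components of $|F|\cap\{r>0\}$ such that $F^+\subseteq S\times\R$. It has two ends, both supported on $S$.
\begin{enumerate}
\item The cycle $F_0$ is the corner locus of the function on $|F|$ which equals $r$ on $F^+$ and $0$ elsewhere. It is the limit as $a\to0^+$ of the slices $F_a=F^+\cdot\{r=a\}$.
\item The cycle $F_\infty$ is the part of $\partial_rF$ coming from $F^+$. It is computed for the toric variety $V(\tau)\times\A^1$, and regarded as a cycle in $N_\R(\Delta)$.
\end{enumerate}
The group $A_k(S)$ is the group of tropical $k$-cycles supported on $S$, modulo the subgroup generated by the differences $F_0-F_\infty$.
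\end{defn}

Thus $F_0-F_\infty$ is the divisor, including its part at infinity, of a piecewise linear function which vanishes away from $S$.

\begin{lem}\label{lem:chow}
\begin{enumerate}
\item If $S$ is the disjoint union of closed sets $S_1$ and $S_2$, then $A_k(S)=A_k(S_1)\oplus A_k(S_2)$.
\item Suppose that $S$ is a polyhedral set of dimension at most $k$ near $v\in N_\R$. Then cycles with the same class in $A_k(S)$ coincide near $v$.
\item If $S$ is compact, then the degree is well defined on $A_0(S)$. If moreover $S\subseteq N_\R$, then so is the map $\sum n_i[v_i]\mapsto\sum n_iv_i\in N_\R$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because each component of $F^+$ lies over $S_1$ or over $S_2$. In (2), over the interior of a $k$-dimensional cell of $S$ near $v$, balancing forces the weight of $F^+$ to be independent of $r$. So $F^+=F_0\times(0,\infty)$ over a neighborhood of $v$, and $F_\infty=F_0$ there.

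In (3) the cycle $F$ is a curve. Consider an edge of $F^+$ with weight $j$ and primitive direction $(w,e)$, where $e>0$. It contributes $je$ to $\deg F_a$ and $jw$ to the derivative in $a$ of the sum of the points of $F_a$. By balancing, $\deg F_a$ is constant. For large $a$ only rays contribute. Each ray has a limit in the compact set $S$, so it contributes $je$ to $F_\infty$ as well. If $S\subseteq N_\R$, then all rays of $F^+$ are vertical. The sum of the points of $F_a$ is continuous in $a$. By balancing its derivative is constant, and it is zero for large $a$.
\end{proof}

\begin{prop}\label{prop:descends}
For a closed subscheme $Z\subseteq X(\Delta)$, tropicalization induces a homomorphism $A_k(Z)\to A_k(\Trop(Z))$.
\end{prop}

\begin{proof}
Let $f$ be a nonzero rational function on a $(k+1)$-dimensional subvariety of $Z$ with generic point in $O(\tau)$. Let $F$ be the tropicalization of the graph of $f$ in $O(\tau)\times\G_m$, and take $F^+=|F|\cap\{r>0\}$. By Proposition~\ref{prop:partial}, $F_\infty$ is the tropicalization of the cycle of zeros of $f$. The family attached to $1/f$ gives the poles in the same way. The two families have the same end $F_0$, because $\max(r,0)-\max(-r,0)$ is linear.
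\end{proof}

\subsection{Pullback to the logarithmic product}\label{par:psi}
We now compute the refined Gysin pullback along the birational toric morphism
\[
\psi:X(\Delta)\times\T^{m-1}\longrightarrow X(\Delta)^m,\qquad(x,t_2,\dots,t_m)\longmapsto(x,t_2x,\dots,t_mx).
\]
We factor it into elementary steps. Let $P=X(\Sigma)$ be a smooth toric variety, and let $D\ne D'$ be invariant prime divisors with canonical sections $s_D,s_{D'}$. Let $\phi$ be the conewise linear function which is $1$ on the primitive generator belonging to $D$ and $0$ on the other rays. Define $\phi'$ likewise. Let $g:\hat P\to P$ be the $\G_m$-torsor of isomorphisms $z:\cO(D)\to\cO(D')$, and let $P'\subset\hat P$ be the divisor $z(s_D)=s_{D'}$. In local coordinates one sees that $P'$ is the smooth toric variety of the fan $\Sigma\cap\{\phi=\phi'\}$. The map $p:P'\to P$ is an isomorphism away from $D\cup D'$, and over $D\cap D'$ it is the torsor $g$.

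For $\tau\in\Sigma$ define an integer $\epsilon_\tau$ and a function $\mu_\tau$ on the fan of $V(\tau)$ by
\[
(\epsilon_\tau,\mu_\tau)=
\begin{cases}
(1,\ \min(\phi,\phi'))&\text{if }O(\tau)\not\subseteq D\cup D',\\
(0,\ \phi')&\text{if }O(\tau)\subseteq D\setminus D',\\
(0,\ \phi)&\text{if }O(\tau)\subseteq D'\setminus D,\\
(0,\ \phi-u_\tau)&\text{if }O(\tau)\subseteq D\cap D'.
\end{cases}
\]
Here $u_\tau$ is a character which agrees with $\phi$ on $\tau$, chosen once and for all. For a subvariety $V$ with generic point in $O(\tau)$, put
\begin{equation}\label{eq:step}
p^*V=\epsilon_\tau V+g^*(\partial_{\mu_\tau}V).
\end{equation}
In the first term $V$ stands for its strict transform. The second makes sense because $\partial_{\mu_\tau}V$ is supported on $D\cap D'$. The same formula defines $p^*$ on tropical cycles in the stratum of $\tau$. There $g^*$ means taking preimages with the same weights, since over each orbit $g$ is a projection $O\times\G_m\to O$.

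For a ray $\rho\in\Delta$, let $\phi_\rho$ be the conewise linear function of $V(\rho)$. Starting from $X(\Delta)^m$, perform one step for each pair $(\rho,j)$ with $2\le j\le m$, in a fixed order, with $\phi=\phi_\rho(v_1)$ and $\phi'=\phi_\rho(v_j)$. The functions $\phi_\rho$ separate the points of $|\Delta|$, so the last fan is the diagonal copy of $\Delta$. The composite of the steps is therefore $\psi$. We let $\psi^*$ be the composite of the operators \eqref{eq:step}, on algebraic and on tropical cycles.

\begin{prop}\label{prop:psi}
For every cycle $\alpha$ on $X(\Delta)^m$, the cycle $\psi^*\alpha$ represents $\psi^!\alpha\in A_*(\psi^{-1}|\alpha|)$, and $\Trop(\psi^*\alpha)=\psi^*\Trop(\alpha)$.
\end{prop}

\begin{proof}
The second assertion follows from Proposition~\ref{prop:partial}. By functoriality \cite[Proposition~6.6]{Ful}, it suffices to prove the first for one step, where $p^![V]=P'\cdot g^*[V]$.

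If $V\subseteq D\cap D'$, this class is $g^*(c_1(\cO(D))\cap[V])$, which \eqref{eq:step} represents. If $V$ lies in exactly one of $D,D'$, then $P'$ cuts $g^{-1}V$ in the preimage of the other divisor. Suppose finally that $V$ lies in neither. Then the graph $z=s_{D'}/s_D$ occurs in $P'\cdot g^*[V]$ with multiplicity one. On the pullback to $V^\nu$, every other component is the full preimage of a prime divisor $\Gamma$. Along it, $z(s_D)-s_{D'}$ vanishes to order $\min(\phi(w_\Gamma),\phi'(w_\Gamma))$.
\end{proof}

\section{Smooth points of tropicalizations}\label{sec:smooth}

From now on $Y\subseteq X(\Delta)$ is the closure of a reduced closed subscheme $Y^\circ\subseteq\T$ of pure dimension $d$. Let $U\subseteq Y$ be the open set where $Y$ is smooth and transverse to the orbits. Equivalently, $U$ is the largest open set for which the action map $\T\times U\to X(\Delta)$ is smooth. For $\sigma\in\Delta$, let $Y_\sigma\subseteq V(\sigma)$ be the closure of $U\cap O(\sigma)$.

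\subsection{Matroidal fans}
A fan cycle $B$ is \emph{matroidal} if, in some basis of the lattice, it is the Bergman fan of a loopless matroid in $\R^{n+1}/\R(1,\dots,1)$, with all weights one. Such a fan has projective degree one. It is locally irreducible: near each of its points, every balanced weighting of it is constant. Products and stars of matroidal fans are matroidal, and so are quotients by rational subspaces of the lineality space. See \cite[\S2]{FR}.

A \emph{tropical manifold} is a space locally isomorphic to matroidal fans. By \cite{Sha13} and \cite[Theorem~4.5, \S\S5--6]{FR}, the cycles on a tropical manifold form a commutative ring. The product is computed on stars, and it is supported on the intersection of the supports. On a matroidal fan $B\subseteq N_\R$ it satisfies
\begin{equation}\label{eq:FR}
(A\cdot B)\cdot_BF=A\cdot F
\end{equation}
for every fan cycle $A$ in $N_\R$ and every cycle $F$ in $B$, where an undecorated dot is stable intersection. This follows from \cite[Theorem~4.5(6)]{FR}, because stable intersection with $A$ is given by a polynomial in conewise linear functions \cite{Kat}.

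A closed subscheme of a torus is \emph{linear} if, in suitable monomial coordinates, it is the intersection of the torus with an affine subspace. Its nonempty initial degenerations are again linear, so it is sch\"on.

\begin{defn}
A point $v\in\Trop(Y)\cap N_\R/\sigma$ is \emph{smooth} if there is a matroidal fan $B$ in $N_\R/\sigma$ such that the weighted complexes $\Trop(Y^\circ)$ and $\pi_\sigma^{-1}(v+B)$ agree in a neighborhood of $v$. The smooth points form an open subset $\Omega$ of $\Trop(Y)$, and each $\Omega_\sigma=\Omega\cap N_\R/\sigma$ is a tropical manifold.
\end{defn}

For $\sigma=0$ the next proposition is close to results of Katz--Payne \cite{KP} and Katz--Stapledon \cite{KSt}, and the degree argument is theirs.

\begin{prop}\label{prop:smooth}
Let $v\in\Omega_\sigma$, with matroidal fan $B$. Then every closed point $y\in Y$ with $\trop(y)=v$ lies in $U$, and $\inn_vY_\sigma$ is linear with tropicalization $B$.
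\end{prop}

\begin{proof}
By local irreducibility, $\Trop(Y^\circ)$ is not a sum of two nonzero effective cycles near $v$. So only one component of $Y$ has $v$ in its tropicalization, and we may assume $Y$ integral. We use induction on $\dim\sigma$.

Let $\sigma=0$. By Proposition~\ref{prop:known}(2) and (4), the closure of the cycle $[\inn_vY]$ in projective space has degree one. So $\inn_vY$ is generically reduced, and its reduction is linear. By Lemma~\ref{lem:hironaka}, the model defining $\inn_vY$ is smooth over $R$ along its special fiber. Hence $\inn_vY$ is linear. The point $y$ extends to an $R$-point of the model, so $Y$ is smooth at $y$.

Now let $\rho$ be a ray of $\sigma$, and let $z$ be the equation of $V(\rho)$ on $X(\sigma)$. For each face $\tau$ of $\sigma$, the set $\Trop(Y)\cap N_\R/\tau$ has dimension $d-\dim\tau$ near $v$. Hence every component of $Y\cap V(\rho)$ whose tropicalization contains $v$ meets $O(\rho)$. By Proposition~\ref{prop:partial}, the cycle $\Trop(V(\rho)\cdot Y)$ is near $v$ the preimage of $v+B$ in $N_\R/\rho$, with weight one. So there is exactly one such component $Y'$, it has multiplicity one, and $v$ is a smooth point of $\Trop(Y')$ with fan $B$.

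By induction, $Y'$ is smooth at $y$ and transverse there to the orbits of $V(\rho)$. Lemma~\ref{lem:hironaka} over $K[z]_{(z)}$ shows that $z:Y\to\A^1$ is smooth at $y$. Thus $y\in U$, and $Y\cap O(\sigma)=Y'\cap O(\sigma)$ near $y$. This holds for all $y$ over $v$, so $\inn_vY_\sigma=\inn_vY'_\sigma$.
\end{proof}

The next lemma is the constant coefficient case of our problem; compare \cite{Kat,BS}.

\begin{lem}\label{lem:linear}
Let $\Lambda\subseteq\T_\kappa$ be linear with tropicalization $B$, and let $\alpha,\alpha'$ be cycles on $\Lambda$. Let $\Sigma$ be a complete unimodular fan in which $B$ and the tropicalizations of the components of $\alpha,\alpha'$ are unions of cones. Then $\Trop(\alpha)=A\cdot B$ for some fan cycle $A$. The product $\overline\alpha\cdot\overline{\alpha'}$ on $\overline\Lambda\subseteq X(\Sigma)$ has Minkowski weight $\Trop(\alpha)\cdot_B\Trop(\alpha')$.
\end{lem}

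\begin{proof}
By Proposition~\ref{prop:known}(5), the product of a nonempty stratum $\overline\Lambda\cap O(\sigma)$ with a torus is open in an affine space. So the stratum is irreducible, and its Chow groups are generated by its fundamental class. By excision and transversality, $A_*(\overline\Lambda)$ is generated by the classes $V(\sigma)\cdot\overline\Lambda$. Write $[\overline\alpha]=a\cap[\overline\Lambda]$, and let $A$ be the Minkowski weight of $a$. Then $\Trop(\alpha)=A\cdot B$. The class $\overline\alpha\cdot\overline{\alpha'}=a\cap[\overline{\alpha'}]$ has Minkowski weight $A\cdot\Trop(\alpha')$. Now apply \eqref{eq:FR}.
\end{proof}

\begin{defn}\label{def:product}
Let $F_1,\dots,F_m$ be tropical cycles supported on $\Trop(Y)$. Write $\psi^*(F_1\times\dots\times F_m)=\sum_\tau F^\tau$, where $F^\tau$ lies in $(N_\R/\tau)\times N_\R^{m-1}$. The set
\[
\{(v,w_2,\dots,w_m)\in\Omega_\tau\times N_\R^{m-1}\ :\ v+\pi_\tau(w_j)\in\Omega_\tau\text{ for all }j\}
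\cong\Omega_\tau^m\times\R^{(m-1)\dim\tau}
\]
is a tropical manifold, and near $\Omega_\tau\times0$ it contains the support of $F^\tau$. Taking products in these manifolds, we put
\[ F_1\cdots F_m=\sum_{\tau\in\Delta}F^\tau\cdot(\Omega_\tau\times0). \]
This is a cycle on $\Omega$ supported on $\bigcap_i|F_i|$. If $C\subseteq\Omega$ is a connected component of $\bigcap_i|F_i|$, then $(F_1\cdots F_m)_C$ denotes the part supported on $C$.
\end{defn}

\begin{rem}\label{rem:product}
The term $\tau=0$ is the intersection of $F_1\times\dots\times F_m$ with the diagonal of $\Omega_0^m$, which is the product of Shaw and Fran\c{c}ois--Rau. For tropicalizations of algebraic cycles this is immediate: by Lemma~\ref{lem:linear} their stars have the form $A_i\cdot B$, and by \eqref{eq:FR} both products have star $A_1\cdots A_m\cdot B$. The terms with $\tau\ne0$ involve the choices made in \S\ref{par:psi}. Theorem~\ref{thm:main} shows that the class in $A_k(C)$ is independent of these choices when $F_i=\Trop(X_i)$. We do not need, and do not prove, independence for other tropical cycles.
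\end{rem}

\section{A moving lemma for the diagonal}\label{sec:moving}

In this section we make no assumption on $\Trop(Y)$. The setup is slightly more general than that of \S\ref{par:psi}, so that it will apply to the boundary strata as well.

\subsection{The logarithmic diagonal}\label{par:diagonal}
Let $\T'=\G_m^n$ have cocharacter lattice $N'$, and let $\lambda=(\lambda_2,\dots,\lambda_m):\T'\to\T^{m-1}$ be a split surjection. Put
\[
L=\{(x,t)\in Y\times\T'\ :\ \lambda_j(t)x\in Y\text{ for all }j\},\qquad\delta:Y\to L,\quad x\mapsto(x,1).
\]
The part of $L$ in $\T\times\T'$ is isomorphic to $(Y^\circ)^m\times\ker\lambda$. Let $d+c$ be its dimension, and assume $c\ge1$. Let $L_U\subseteq L$ be the open set where $x$ and all $\lambda_j(t)x$ lie in $U$. Since the action map on $\T\times U$ is smooth, $L_U$ is smooth over $U$ of relative dimension $c$. So $\delta:U\to L_U$ is a regular embedding of codimension $c$. Its normal bundle $\cN$ is a subbundle of the trivial bundle $\cO_U^n$ with fiber $\mathrm{Lie}(\T')$.

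Let $b:\widetilde\PP\to\PP^n$ be the blowup of the point $1\in\T'\subset\PP^n$, with exceptional divisor $E$. The classes $h_1=b^*\cO(1)$ and $h_0=h_1-E$ are base point free. The blowup $\widetilde L$ of $L\cap(U\times\T')$ along $\delta(U)$ is closed in $U\times b^{-1}(\T')$, and it meets $U\times E$ in $\PP(\cN)$. Call a cycle $V$ on $U\times\widetilde\PP$ \emph{admissible} if its restriction to $U\times b^{-1}(\T')$ is supported on $\widetilde L$.

Let $\cN^\perp$ be the annihilator of $\cN$ in the dual trivial bundle. Then $\PP(\cN^\perp\oplus1)\subseteq U\times\PP^n$ is a projective bundle of relative dimension $n-c$. Put $G=\widetilde\PP\times\PP^n$, and let $\zeta$ be the hyperplane class of the second factor. For a cycle $V$ on $U\times\widetilde\PP$, let $V'$ be its pullback along this projective bundle, viewed as a cycle on $U\times G$. Write $\pr$ for any projection forgetting $G$ or $\widetilde\PP$, and set
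\[ \beta=\sum_{i=0}^{c-1}(-1)^i\,\zeta^{\,n-c+i}\,h_0^{\,c-1-i}. \]

\begin{lem}\label{lem:excess}
If $V$ is admissible, then $\delta^!(b_*V)=\pr_*\big(E\cdot(\beta\cap V')\big)$ in $A_*(\delta^{-1}(b|V|))$.
\end{lem}

\begin{proof}
Both sides depend only on the restriction of $V$ to $U\times b^{-1}(\T')$. The excess bundle of $\PP(\cN)\subset\widetilde L$ with respect to $\delta$ is $\cN/\cO(-1)$, and $\cO(1)$ has class $h_0$. By \cite[Theorems~6.2(a) and~6.3]{Ful},
\[ \delta^!(b_*V)=\pr_*\Big(\sum_{i=0}^{c-1}c_i(\cN)\,h_0^{\,c-1-i}\cap(E\cdot V)\Big). \]
The total Segre class of $\cN^\perp\oplus1$ is $c(\cN^\vee)$. So $(-1)^i\zeta^{n-c+i}$ pushes forward along the projective bundle to $c_i(\cN)$.
\end{proof}

The advantage of this formula is that $\beta$ and $E=h_1-h_0$ are polynomials in base point free classes on the fixed $R$-scheme $G$. They can therefore be evaluated with generic divisors.

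\begin{prop}[Moving lemma]\label{prop:moving}
Let $W\subseteq L$ be a subvariety of dimension $k+c$ which meets $\T\times\T'$, and put $S=\{v\in N_\R(\Delta):(v,0)\in\Trop(W)\}$. After enlarging $K$, there exist a $k$-cycle $\alpha$ on $\delta^{-1}(W)$ and a tropical $k$-cycle $\Theta$ in $N_\R$, supported on $S$, with the following properties.
\begin{enumerate}
\item The restriction of $\alpha$ to $U$ represents $\delta^![W]\in A_k(\delta^{-1}(W)\cap U)$.
\item $\Trop(\alpha)=\Theta$ in $A_k(S)$.
\item Let $v\in N_\R$, and suppose that $Y_v=\inn_vY$ is sch\"on. Put $L_v=\inn_{(v,0)}L$ and $W_v=\inn_{(v,0)}[W]$. Take closures in $X(\Sigma')$, for a sufficiently fine complete unimodular fan $\Sigma'$ in $N_\R\times N'_\R$. Then $\Star_v(\Theta)\times0$ is the Minkowski weight of the product $\overline W_v\cdot\overline{\delta(Y_v)}$ on the smooth scheme $\overline L_v$.
\end{enumerate}
\end{prop}

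\begin{proof}
If $W$ does not meet $U\times\T'$, take $\alpha=0$ and $\Theta=0$. Then $W_v=0$ in (3), because smoothness of $Y_v$ forces all points of $Y$ over $v$ to lie in $U$.

Otherwise, choose a subvariety $V\subseteq X(\Delta)\times\widetilde\PP$ which is admissible over $U$ and maps birationally onto the closure of $W$. If $W\not\subseteq\delta(Y)$ we take the strict transform. If $W\subseteq\delta(Y)$ we take the closure of a rational section of $\PP(\cN)$ over $W$. Let $V'\subseteq X(\Delta)\times G$ be the closure of $(V|_U)'$. Using generic divisors as in \S\ref{par:generic}, form the $(k+1)$-cycle
\[ Z=\beta\cdot V'. \]
All its components meet $\T\times G$. Next choose generic divisors $H_0$ in $h_0$ and then $H_1$ in $h_1$. Let $\ell_0$ and $\ell_1$ be the sections of $h_1$ which define $E+H_0$ and $H_1$. Put
\[ \alpha=\pr_*(E\cdot Z),\qquad\Theta=\Trop\pr_*\big((H_1-H_0)\cdot Z\big). \]
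For a component $Z_1$ of $Z$ contained in $E$, we represent $E\cdot Z_1$ by the cycle $-H_0\cdot Z_1$. This is legitimate because $H_1\cap E=\emptyset$. Property (1) is now Lemma~\ref{lem:excess}.

\smallskip
\emph{Proof of \textup{(2)}.} We treat the components of $Z$ one at a time, and show at the same time that $\Theta$ is supported on $S$. A component contained in $E$ contributes equally to $\Trop(\alpha)$ and to $\Theta$. So suppose that $Z$ is a subvariety not contained in $E$.

Let $s$ be the coordinate on $\A^1$, and let $\Gamma$ be the divisor $\ell_0=s\ell_1$ on $Z\times\A^1$. By genericity $\ell_0$ and $\ell_1$ have no common zero in codimension one on $Z$. So $\Gamma$ is the closure of the graph of $\ell_0/\ell_1$, and the divisor of $s$ on it is $(E+H_0)\cdot Z$. Consider the tropical cycle
\[ F=\Trop\pr_*\big(\Gamma-(H_0\cdot Z)\times\A^1\big) \]
in $N_\R\times\R$. By Proposition~\ref{prop:partial} and the projection formula, $\partial_rF=\Trop(\alpha)$.

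We compute $F$ near a point $(v,r)$ with $r\ne0$, using Proposition~\ref{prop:known}(2) and Lemma~\ref{lem:sp}. Write $s=\varpi s'$ with $\val(\varpi)=r$.

If $r<0$, the equation $\varpi^{-1}\ell_0-s'\ell_1$ of $\Gamma$ reduces to $-s'\ell_1$. This is a nonzerodivisor on the special fiber, by genericity. Hence $\inn_{(v,r)}\Gamma=\inn_v(H_1\cdot Z)\times\G_m$. It follows that
\begin{equation}\label{eq:negative}
F=\Theta\times\R\quad\text{on }\{r<0\}.
\end{equation}

If $r>0$, the equation $\ell_0-\varpi s'\ell_1$ reduces to $\ell_0$. Suppose that $v\notin S$. Then $\inn_{(v,0)}W$ is empty, so the special fiber defining $\inn_vZ$ does not meet $E$. On it, $\ell_0$ is therefore an equation for the generic divisor $H_0$. Hence $\inn_{(v,r)}\Gamma=\inn_v(H_0\cdot Z)\times\G_m$, and $F$ vanishes near $(v,r)$.

So $F^+=|F|\cap\{r>0\}$ is a family of $k$-cycles in $S$, with $F_\infty=\Trop(\alpha)$. Its other end $F_0$ is the corner locus of $\max(r,0)$ on $F$. This equals the corner locus of $\max(-r,0)$, which is $\Theta$ by \eqref{eq:negative}. This proves (2).

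\smallskip
\emph{Proof of \textup{(3)}.} After a translation we may assume $v=0$. Let $\cY$ be the closure of $Y^\circ$ in $\T_R$, and let $\cU$ be its smooth locus over $R$. Then $\cU$ has special fiber $Y_v$ and generic fiber $U\cap\T$. The closure of the torus part of $L$ in $\T_R\times\T'_R$ is the flat scheme $\cY^m\times\ker\lambda$. So $L_v\cong Y_v^m\times\ker\lambda$ is sch\"on. Moreover this closure is smooth over $\cU$ along the section $\delta$.

It follows that $\cN$ and $\widetilde L$ extend over $\cU$, and that their special fibers are the corresponding objects for $Y_v$. Consequently $\inn_vV$ is admissible for $Y_v$. Closure commutes with pullback along a projective bundle, so $\inn_v(V')=(\inn_vV)'$. By Lemma~\ref{lem:sp}(1), the cycle $b_*\inn_vV$ restricts to $W_v$ on the torus. By \eqref{eq:generic}, Lemma~\ref{lem:sp}(1) and Proposition~\ref{prop:known}(2),
\[
\Star_v\Theta=\Trop(\gamma),\qquad\text{where }\gamma=\pr_*\big((h_1-h_0)\beta\cdot(\inn_vV)'\big).
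\]

Choose $\Sigma'$ so fine that $N_\R\times0$, $\Trop(L_v)$, and the tropicalizations of $Y_v$ and of the components of $\gamma$ are unions of cones. Let $\Sigma$ be the induced fan in $N_\R$. By Proposition~\ref{prop:known}(5), the closure $\overline Y_v\subseteq X(\Sigma)$ is smooth and transverse to the orbits everywhere. We may therefore apply \S\ref{par:diagonal} to it, with $U=\overline Y_v$. The resulting scheme $L$ is smooth over $\overline Y_v$, so it is the open subset $\overline L_v\cap(X(\Sigma)\times\T')$ of $\overline L_v$.

The closure of $\inn_vV$ in $X(\Sigma)\times\widetilde\PP$ is admissible, and generic cuts commute with closure. Since $h_1-h_0=E$, Lemma~\ref{lem:excess} gives $[\overline\gamma]=\delta^![\overline W_v]$ in $A_k(\overline Y_v)$. By Proposition~\ref{prop:known}(4), the Minkowski weight of this class is $\Trop(\gamma)$.
\end{proof}

\begin{cor}\label{cor:moving}
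In Proposition~\ref{prop:moving}, suppose that $\inn_vY$ is linear. Then near $(v,0)$ the cycle $\Theta\times0$ is the product of $\Trop(W)$ and $\Trop(Y)\times0$ in the tropical manifold $\Trop(L)$.
\end{cor}

\begin{proof}
The scheme $L_v\cong Y_v^m\times\ker\lambda$ is linear. Combine Proposition~\ref{prop:moving}(3) with Lemma~\ref{lem:linear}.
\end{proof}

\section{Lifting theorems in an ambient variety}\label{sec:main}

Let $d\ge1$ and $m\ge2$. Let $X_1,\dots,X_m\subseteq Y$ be pure-dimensional closed subschemes, and put
\[ k=d-\sum_i\codim_YX_i,\qquad I=\bigcap_i\Trop(X_i)\subseteq N_\R(\Delta). \]
The set $I$ has finitely many connected components. By Proposition~\ref{prop:known}(1), the points of $\bigcap_iX_i$ over one such component $C$ form an open and closed subscheme $Z_C$, which is proper if $C$ is compact. If $Z_C\subseteq U$, we let $(X_1\cdots X_m)_C\in A_k(Z_C)$ be the part of the refined intersection product on $U$ supported on $Z_C$. At an isolated point its coefficient is Serre's multiplicity. We first assemble the preceding sections into a statement with no hypotheses.

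\begin{prop}\label{prop:global}
After enlarging $K$, there exist a $k$-cycle $\alpha$ on $\bigcap_iX_i$ and a tropical $k$-cycle $\Theta$ on $I$ with the following properties.
\begin{enumerate}
\item The restriction of $\alpha$ to $U$ represents the refined product of the $X_i\cap U$.
\item $\Trop(\alpha)=\Theta$ in $A_k(I)$.
\item The restriction of $\Theta$ to $\Omega$ is $\Trop(X_1)\cdots\Trop(X_m)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \S\ref{par:diagonal} with $\lambda$ the identity, $\psi^{-1}(U^m)$ is smooth of dimension $md$. The diagonal of $U^m$ factors as
\[ U\xrightarrow{\ \delta\ }\psi^{-1}(U^m)\longrightarrow U^m. \]
The second arrow is a base change of $\psi$, and both it and $\psi$ are local complete intersection morphisms of relative dimension zero. So they have the same refined Gysin maps, and by functoriality
\begin{equation}\label{eq:factor}
X_1\cdots X_m=\delta^!\psi^![X_1\times\dots\times X_m]\quad\text{on }U;
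\end{equation}
see \cite[Proposition~6.6]{Ful}. Write $\psi^*[X_1\times\dots\times X_m]=\sum n_W[W]$. By Proposition~\ref{prop:psi}, this cycle represents the pullback in \eqref{eq:factor}, and
\[ \sum n_W\Trop(W)=\psi^*\big(\Trop(X_1)\times\dots\times\Trop(X_m)\big). \]

Discard the subvarieties $W$ which miss $\psi^{-1}(U^m)$. They do not contribute to \eqref{eq:factor}. By Proposition~\ref{prop:smooth} their tropicalizations miss $\Omega\times0$, so they do not contribute to the tropical product either.

Let $W$ be one of the others, with generic point in $O(\tau)\times\T^{m-1}$. Apply section~\ref{sec:moving} to $Y_\tau\subseteq V(\tau)$, with $\T'=\T^{m-1}$ and with $\lambda:\T^{m-1}\to O(\tau)^{m-1}$ the quotient map. Then $W$ lies in the resulting scheme $L$, and $c=(m-1)d$. Over $U\cap V(\tau)$, the new map $\delta$ is a base change of the one in \eqref{eq:factor} and has the same codimension. So the two give the same class $\delta^![W]$ \cite[Theorem~6.2(c)]{Ful}.

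Proposition~\ref{prop:moving} now provides cycles $\alpha_W$ and $\Theta_W$, with $\delta^{-1}(W)\subseteq\bigcap_iX_i$ and $S\subseteq I$. Put $\alpha=\sum n_W\alpha_W$ and $\Theta=\sum n_W\Theta_W$. Then (1) and (2) hold. For $v\in\Omega_\tau$, the scheme $\inn_vY_\tau$ is linear by Proposition~\ref{prop:smooth}. So (3) follows from Corollary~\ref{cor:moving} and Definition~\ref{def:product}.
\end{proof}

\begin{thm}\label{thm:main}
Let $C$ be a connected component of $\bigcap_i\Trop(X_i)$, and suppose that $\Trop(Y)$ is smooth at every point of $C$. Then $Z_C\subseteq U$, and
\[
\Trop\big((X_1\cdots X_m)_C\big)=\big(\Trop(X_1)\cdots\Trop(X_m)\big)_C\quad\text{in }A_k(C).
\]
If $k=0$ and $C$ is compact, then $Z_C$ is proper and the algebraic and tropical products over $C$ have the same degree.
\end{thm}

\begin{proof}
We have $Z_C\subseteq U$ by Proposition~\ref{prop:smooth}. The left side is well defined by Proposition~\ref{prop:descends}. Project the equality of Proposition~\ref{prop:global}(2) to $A_k(C)$, using Lemma~\ref{lem:chow}(1). The last assertion follows from Lemma~\ref{lem:chow}(3).
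\end{proof}

We now specialize to the setting of \cite{OR}, where no terms at infinity occur. Suppose that each $X_i$ is the closure of $X_i^\circ=X_i\cap\T$. Choose polyhedral structures on $\Trop(Y^\circ)$ and on the $\Trop(X_i^\circ)$. They induce one on the intersection of these sets, whose cells are the intersections of cells.

\begin{cor}\label{cor:OR}
Let $k=0$. Let $C\subseteq N_\R$ be a connected component of $\bigcap_i\Trop(X_i^\circ)$ consisting of smooth points of $\Trop(Y)$, and suppose that $\Delta$ is a compactifying fan for $C$. Then $\overline C$ is a compact connected component of $I$ contained in $\Omega$, and
\[
\deg(X_1\cdots X_m)_{\overline C}=\sum_{v\in C}i\big(v,\,\Trop(X_1^\circ)\cdots\Trop(X_m^\circ);\,\Trop(Y^\circ)\big).
\]
If $C$ is bounded, then $Z_C$ is finite, and in $N_\R$ we have
\[
\sum_{\xi\in Z_C}i(\xi,\,X_1\cdots X_m;\,Y)\,\trop(\xi)
=\sum_{v\in C}i\big(v,\,\Trop(X_1^\circ)\cdots\Trop(X_m^\circ);\,\Trop(Y^\circ)\big)\,v.
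\]
\end{cor}

\begin{proof}
We use three facts from \cite[Remark~3.3, Lemmas~3.9 and~3.10]{OR}. First, $\overline C$ is compact. Second, if the closure of a cell $P$ of $C$ meets $N_\R/\sigma$, then $\sigma\subseteq\rec(P)$. Third, $\overline P\cap\overline Q=\overline{P\cap Q}$ for every cell $P$ of $C$ and every polyhedron $Q$.

Let $v\in\overline P\cap N_\R/\sigma$. Let $Q$ be a cell of $\Trop(Y^\circ)$ or of some $\Trop(X_i^\circ)$ with $v\in\overline Q$. Then $v$ lies in the closure of the cell $P\cap Q$ of $C$, so $\sigma\subseteq\rec(Q)$. Near $v$, those inequalities defining $Q$ whose linear parts do not vanish on $\sigma$ hold automatically. So near $v$ each of our tropicalizations is the preimage under $\pi_\sigma$ of a fan with vertex $v$.

This has three consequences. The set $I$ coincides with $\overline C$ near $v$. The point $v$ is smooth, since $C$ has points over $v$ which are arbitrarily close to $v$. Finally, $\Trop(X_i)\cap N_\R/\tau$ has dimension at most $\dim X_i-\dim\tau$ near $v$.

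By the last of these, near $\overline C\times0$ the cycle $F^\tau$ of Definition~\ref{def:product} is supported on a set of dimension at most
\begin{equation}\label{eq:count}
\sum_i(\dim X_i-\dim\tau)+(m-1)\dim\tau=\sum_i\dim X_i-\dim\tau.
\end{equation}
But $F^\tau$ has dimension $\sum_i\dim X_i$, so it vanishes there if $\tau\ne0$. The first formula now follows from Theorem~\ref{thm:main} and Remark~\ref{rem:product}. If $C$ is bounded, then $Z_C$ is proper and contained in $\T$, hence finite. The second formula follows from Lemma~\ref{lem:chow}(3).
\end{proof}

For proper tropical intersections, smoothness is needed only at the point under consideration.

\begin{cor}\label{cor:proper}
Let $v\in N_\R$ be a smooth point of $\Trop(Y)$ near which $I$ has dimension at most $k$. Then near $v$ we have an equality of cycles
\[ \Trop(X_1\cdots X_m)=\Trop(X_1)\cdots\Trop(X_m). \]
In particular the tropical product has nonnegative weights near $v$, and $v$ lifts to a point of $\bigcap_iX_i$ if and only if it lies in the support of the tropical product.
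\end{cor}

\begin{proof}
A component of $\bigcap_iX_i$ whose tropicalization contains $v$ meets $U$ and has dimension at most $k$. So it is a proper component, and it occurs in $\alpha$ with its intersection multiplicity, which is positive. This gives the meaning of the left side. Now apply Proposition~\ref{prop:global} and Lemma~\ref{lem:chow}(2).
\end{proof}

\subsection{Sch\"on ambient varieties}
We end by determining how far tropical smoothness can be weakened. Assume that $Y^\circ$ is sch\"on and that $U=Y$. A \emph{local model} of $Y$ is the closure of some $\inn_vY$ in a smooth projective toric variety $X(\Sigma)$ over $\kappa$, where $\Trop(\inn_vY)$ is a union of cones of $\Sigma$. By Proposition~\ref{prop:known}, local models satisfy the same assumptions as $Y$.

Consider effective cycles $X_1,\dots,X_m$ on $Y$ which meet all orbits properly and have $k=0$, and a compact component $C$ of $I$. We say that $Y$ is \emph{tropically determined} if, for all such data, $\deg(X_1\cdots X_m)_C$ depends only on $C$ and the tropical cycles $\Trop(X_i)$.

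\begin{thm}\label{thm:criterion}
Let $Y$, the $X_i$ and $C$ be as above.
\begin{enumerate}
\item We have
\[
\deg(X_1\cdots X_m)_C=\sum_{v\in C\cap N_\R}\deg\big(\overline{\inn_vX_1}\cdots\overline{\inn_vX_m}\big),
\]
where the term at $v$ is computed on a sufficiently fine local model. Only finitely many terms are nonzero.
\item The variety $Y$ and all its local models are tropically determined if and only if, on every local model $\overline{\inn_vY}\subseteq X(\Sigma)$, every cycle is numerically equivalent to the restriction of a class in $A^*(X(\Sigma))_\Q$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By the count \eqref{eq:count}, no component of $\psi^*[X_1\times\dots\times X_m]$ lies in the boundary. So this cycle is the closure of $X_1^\circ\times\dots\times X_m^\circ$. In the proof of Proposition~\ref{prop:global} only $\tau=0$ occurs, and
\[ \sum n_WW_v=\inn_vX_1\times\dots\times\inn_vX_m. \]
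By Proposition~\ref{prop:moving}(3), the weight of $\Theta$ at $v$ is the degree of $\delta^!$ applied to the closure of this cycle. On a sufficiently fine local model, the $\overline{\inn_vX_i}$ meet the orbits properly. The same count and \eqref{eq:factor} then identify this weight with the term at $v$. Conclude by Proposition~\ref{prop:global}(2) and Lemma~\ref{lem:chow}.

(2) Let $Y'\subseteq X(\Sigma)$ be a local model. Rational cycles on $Y'$ modulo numerical equivalence form a finite-dimensional space with a perfect pairing \cite[Example~19.1.4]{Ful}. A cycle is orthogonal to the toric classes exactly when its Minkowski weight is zero. So toric classes span this space if and only if
\begin{equation}\label{eq:numerical}
\text{every cycle on $Y'$ with Minkowski weight zero is numerically trivial.}
\end{equation}
For cycles meeting the orbits properly, the Minkowski weight is the tropicalization. For effective cycles of this kind, the set $I$ is the closure of a subfan of $\Sigma$ by \cite[Lemma~3.10]{OR}, and so it is connected. Hence \eqref{eq:numerical} implies that $Y'$ is tropically determined. If it holds for all local models, then $Y$ is tropically determined by (1).

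Conversely, suppose that \eqref{eq:numerical} fails. By Chow's moving lemma \cite[\S11.4]{Ful}, there are effective cycles $X_1,X_1',X_2$ on $Y'$, meeting all orbits properly, such that $X_1-X_1'$ has Minkowski weight zero and $\deg((X_1-X_1')\cdot X_2)\ne0$. Then $\Trop(X_1)=\Trop(X_1')$, so $Y'$ is not tropically determined.
\end{proof}

\begin{rem}
The criterion holds when the initial degenerations are linear, and more generally when they are quasilinear in the sense of Schock \cite{Sch}. It is a condition on $Y$. We do not classify the tropical varieties all of whose realizations satisfy it.
\end{rem}

\section{Three examples}\label{sec:examples}

\subsection{A component through a vertex}
Return to the lines $X,X'$ of the introduction, in the plane $Y=\{1+x+y+z=0\}$. The fan $\Trop(Y)$ has rays $e_1,e_2,e_3$ and $e_0=-e_1-e_2-e_3$. The lines are parametrized by
\[ (s,\,-s,\,-1)\qquad\text{and}\qquad(s,\ -(1-q)s-p,\ -1+p-qs). \]
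So $\Trop(X)=\R e$, where $e=e_1+e_2$. The curve $\Trop(X')$ consists of the segment $C=[-be,ae]$, two rays in the directions $e_1,e_2$ at $ae$, and two rays in the directions $e_0,e_3$ at $-be$.

Each endpoint of $C$ is interior to a facet of $\Trop(Y)$, and the stable intersection multiplicity there is $1$. Near the origin both curves equal $\R e$, whose self-intersection in $\Trop(Y)$ is $-[0]$ \cite[Example~3.10]{AR}. The tropical product is thus $[ae]+[-be]-[0]$. Corollary~\ref{cor:OR} says that the lines meet in exactly one point, with tropicalization $(a-b)e$. Solving the equations gives $s=p/q$, as predicted. The degree formula alone would only place this point somewhere on $C$.

\subsection{A term at infinity}
Let $Y=X(\Delta)=\A^2$. For $i=1,2$ let $X_i$ be the curve $(s^{p_i},s^{q_i})$, where the $(p_i,q_i)$ are distinct primitive vectors with positive entries. The corner of $N_\R(\Delta)$ is a connected component $C$ of $I$. It is not the closure of a subset of $N_\R$, so \eqref{eq:OR} says nothing about it.

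The cycle $\Trop(X_1)\times\Trop(X_2)$ is a plane with coordinates $(a_1,a_2)$. In the first step of \S\ref{par:psi} we have $\mu=\min(p_1a_1,p_2a_2)$. The vectors with $\mu\ne0$ lie in the interior of the maximal cone, whose stratum is a point, so there is no boundary term. The new fan meets the plane in the ray through $w=(p_2,p_1)/g$, where $g=\gcd(p_1,p_2)$. In the second step $\mu(w)=\min(p_2q_1,p_1q_2)/g$, and the lattice index in \eqref{eq:partial} is $g$. So the tropical product has multiplicity $\min(p_1q_2,p_2q_1)$ at the corner. This is the intersection multiplicity of the two branches at the origin, and it agrees with the corner multiplicity of \cite{BS,Sha15}.

\subsection{A smooth surface with no tropical formula}\label{ex:elliptic}
Over the trivially valued complex numbers, let $J^\circ\subset\G_m^2$ be the curve $x+y+(xy)^{-1}=1$. It is an elliptic curve $J$ with three punctures. It is sch\"on, and its tropicalization consists of three rays $u_1,u_2,u_3$ of weight one. Let $Y=J^\circ\times J^\circ\subset\G_m^4$. Then $Y$ is sch\"on, all weights of $\Trop(Y)$ are one, and $\Trop(Y)$ is even isomorphic over $\Q$ to the support of a matroidal fan.

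Let $X'\subset Y$ be the diagonal. For a general $a\in J$, let $X_+$ and $X_-$ be the parts in $Y$ of the graphs of $p\mapsto a+p$ and $p\mapsto a-p$. The cycle $\Trop(X')$ has the three rays $(u_i,u_i)$. Both $\Trop(X_+)$ and $\Trop(X_-)$ have the six rays $(u_i,0)$ and $(0,u_i)$, with weight one. In both cases the tropical intersection is the single point $C=\{0\}$. However, $X_+\cap X'$ is empty, while $X_-\cap X'$ consists of the four solutions of $2p=a$. So in Theorem~\ref{thm:main} smoothness of $\Trop(Y)$ cannot be replaced by smoothness of $Y$ and of all its initial degenerations, however the tropical product is defined.

\end{document}
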